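\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cc}{\mathfrak c}
\newcommand{\dd}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator*{\argmin}{argmin}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Oracle inequalities without stability condition]{Componentwise Oracle Inequalities without Stability Condition in SDE Models with an Explanatory Process}
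\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We observe $N$ independent copies of $(X,Y)$, where $dX_t=(a(X_t)+b(Y_t))dt+\sigma(X_t)dW_t$ and $Y$ is exogenous. Comte and Marie proved an oracle inequality for the sum of $a$ and $b$, in empirical norm and with an unspecified constant, over the models whose Gram matrix satisfies a stability condition. We build an estimator whose oracle inequality has a leading constant arbitrarily close to $1$, holds in the empirical and integrated norms, and ranges over arbitrary linear models. No stability condition and no density for $Y$ are required. Moreover, each of $a$ and $b$ gets its own oracle inequality, hence its own minimax rate. The remainder is of order $1/N$ on bounded domains. On the whole plane it is larger, and we show that its order is optimal for the integrated risk of the sum. We also show that the leading constant is optimal, and that the two rates no longer decouple when $b$ is allowed to be very rough.
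\end{abstract}
\maketitle
\noindent
{\bf MSC2020 subject classifications:} 60H10; 62G05; 62C20.\\
{\bf Keywords:} Additive drift; Explanatory process; Model selection; Oracle inequality; Minimax rate.

\section{Introduction}
Let $W$ be a Brownian motion on $[0,T]$, defined on a probability space $(\Omega,\mathcal F,\PP)$, and let $X$ solve
\begin{equation}\label{sde}
X_t=x_0+\int_0^t(a(X_s)+b(Y_s))ds+\int_0^t\sigma(X_s)dW_s\ ;\ t\in[0,T].
\end{equation}
The following assumption is in force unless otherwise stated.

\begin{assumption}\label{main}
For some $L\ge1$, the functions $a$, $b$ and $\sigma$ are $L$-Lipschitz, $|x_0|\vee|a(0)|\vee|b(0)|\le L$ and $1/L\le|\sigma|\le L$. The process $Y$ is continuous, independent of $W$, and $\E(\sup_tY_t^2)<\infty$.
\end{assumption}

We observe $N$ independent copies $Z^i=(X^i,Y^i)$ of $Z=(X,Y)$. We want to estimate $a$, $b$ and $g(x,y):=a(x)+b(y)$ on a product of intervals $A=A_1\times A_2$, from the data on $[t_0,T]$.

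This problem was introduced by Comte and Marie \cite{CM}. They estimate $g$ by least squares on spaces spanned by $\varphi_1(x),\dots,\varphi_{m_1}(x)$ and $\psi_1(y),\dots,\psi_{m_2}(y)$, and they select $\mathbf m=(m_1,m_2)$ by penalization. Their main result, \cite[Theorem 3.11]{CM}, assumes that $(X_t,Y_t)$ has a density. It bounds the empirical risk by an unspecified multiple of the best bias-variance compromise among the models such that
\begin{equation}\label{stability}
\Big(\sup_x\sum_{j\le m_1}\varphi_j(x)^2+\sup_y\sum_{k\le m_2}\psi_k(y)^2\Big)(\|\Psi_{\bf m}^{-1}\|_{\op}\vee1)\lesssim\frac N{\log N},
\end{equation}
where $\Psi_{\bf m}$ is the theoretical Gram matrix. Condition \eqref{stability} is mild for the trigonometric basis when the density is bounded below. For the Hermite and Laguerre bases it is not: when $b$ is bounded, it forces $m_1\lesssim\log N$ (Proposition \ref{unstable}). Moreover, the theorem controls only the sum $g$, so it yields the slower of the two univariate rates.

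We remove these restrictions. With $T_0=T-t_0$, our estimator of $a$ satisfies
\[
\E\|\widehat a-a\|^2\le(1+\cc\eps)\min_{m\le N}\Big\{\inf_{\tau\in S_m}\|\tau-a\|^2+\frac{\|\sigma\|_\infty^2}{T_0}\cdot\frac mN\Big\}+\frac{C\mathcal R}{\eps^4N}.
\]
Here the $S_m$'s are arbitrary spaces of dimension at most $m$, $\cc$ is a numerical constant, and $\|.\|$ is the integrated norm modulo constants. Similar inequalities hold for $b$ and for $g$, the latter also in empirical norm (Theorem \ref{thm}). The factor $\mathcal R$ is bounded when $A$ is bounded and $t_0>0$. When $A=\R^2$, $t_0=0$ and $\sup_t|Y_t|$ has moments of all orders, it is $N^{o(1)}$, even for unbounded $a$ and $b$. Section \ref{sec_lower} gives lower bounds, and Remark \ref{limits} says what is not covered.

For the model without $Y$, copies-based least squares estimators are studied by Comte and Genon-Catalot \cite{CGC} under a condition of type \eqref{stability}, and by Denis et al. \cite{DDM} for constrained splines. Huang \cite{Huang} gives anisotropic minimax rates for multidimensional drifts. For one ergodic path, sharp adaptation is due to Dalalyan \cite{Dal}.

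In additive regression, it is classical that one component can be estimated as if the others were known. We borrow from Horowitz et al. \cite{HKM} the idea of smoothing again an undersmoothed preliminary estimator. We borrow from Wahl \cite{Wahl} the measure of dependence by a minimal angle and a Hilbert-Schmidt norm. Wahl's bounds are the closest to ours. They have sharp leading constants, for a fixed model, under an angle assumption and a sup-norm condition similar to \eqref{stability}. Jirak et al. \cite{JMR} prove the equivalence of additive regression with a white noise model when the design density is bounded above and below; see also Ferrere et al. \cite{FGL} for unknown dependent designs. We also use Mallows' criterion \cite{Mal}, regularized covariance operators as in \cite{CDV}, and the method of mixtures for martingales \cite{PKL,APS}.

Our proof adds three ingredients. The first is a comparison between empirical and integrated norms, regularized at order $1/N$, which holds for every design (Lemma \ref{norms}). The second is to smooth the models themselves, which keeps their dimension and almost keeps their bias. The third is a bound on the dependence between $X$ and $Y$, derived from the equation rather than assumed (Proposition \ref{index}).

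Section \ref{sec_prob} contains the probabilistic results and Section \ref{sec_stat} the statistical ones. Their proofs are in Appendices \ref{app_prob} and \ref{app_stat} respectively.

\medskip\noindent
\textbf{Notations and basic definitions:}
\begin{itemize}
\item We fix $t_0\in[0,T)$ and set $\mathfrak s^2:=\|\sigma\|_\infty^2/T_0$. Functions of $x$ or of $y$ alone are also seen as functions on $\R^2$. For a measure $\pi$, we write $\pi(F):=\int Fd\pi$.
\item The occupation measures are
\[
\mu^i(F):=\frac1{T_0}\int_{t_0}^T(F\mathbf 1_A)(Z_s^i)ds,\qquad\mu_N:=\frac1N\sum_{i=1}^N\mu^i,\qquad\mu:=\E(\mu^1).
\]
They have mass at most $1$, and we discard the trivial case $\mu=0$. We denote by $\varrho$ the law of $Y_U$, where $U$ is uniform on $[t_0,T]$ and independent of $Z$.
\item We set $\|h\|_{\pi,0}^2:=\pi(h^2)$, and $\|h\|_{\pi,\ell}^2:=\min_{c\in\R}\pi((h-c)^2)$ for $\ell=1,2$. The latter seminorm is used for $a$ and $b$, which are identifiable only up to a constant. When $A=\R^2$, $\|.\|_{\mu_N,0}$ and $\|.\|_{\mu,0}$ are the norms $\|.\|_N$ and $\|.\|_f$ of \cite{CM}. For other domains, we keep only the times at which $Z_s\in A$.
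\item $\mathcal H^\alpha$ is the unit ball of the H\"older space of order $\alpha$ on $\R$. Its elements are $1$-Lipschitz if $\alpha\ge1$. The norm of $\mathbb L^q(\Omega)$ is $\|.\|_q$.
\item The constants $\cc$ are numerical, and $\cc_q$ depends only on $q$. Unless otherwise stated, $C$ depends only on $L$, $T$ and $t_0$. All may change from line to line.
\end{itemize}

\section{Probabilistic preliminaries}\label{sec_prob}

\subsection{The distribution of $X_t$ given $Y$}
The pair $(X_t,Y_t)$ need not have a density, but $X_t$ has one given the path of $Y$. For a continuous path $\mathbf y$, let $\vartheta(\mathbf y)$ solve $\vartheta_t'=a(\vartheta_t)+b(\mathbf y_t)$ with $\vartheta_0=x_0$.

\begin{lemma}\label{gauss}
For $t\in(0,T]$, given $Y=\mathbf y$, the variable $X_t$ has a density $f_t(.|\mathbf y)$ such that
\[
\frac1{C\sqrt t}\exp\Big(-C\frac{(x-\vartheta_t(\mathbf y))^2}t\Big)\le f_t(x|\mathbf y)\le\frac C{\sqrt t}\exp\Big(-\frac{(x-\vartheta_t(\mathbf y))^2}{Ct}\Big).
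\]
This remains true if $b$ is only continuous.
\end{lemma}

\subsection{A dependence index}
Let $\pi\ne0$ be a finite measure on $\R^2$ with marginals $\pi_1$ and $\pi_2$. Let $K$ be the conditional expectation operator from the centered functions of $\mathbb L^2(\pi_1)$ to those of $\mathbb L^2(\pi_2)$, so that $\pi(\tau\nu)=\pi_2(\nu K\tau)$. Set
\[
\dd(\pi):=\frac{\|K\|_{\HS}^2}{1-\|K\|_{\op}^2}\in[0,\infty]\qquad\text{and}\qquad\dd_N:=\inf_{0\ne\pi\le\mu}\{\dd(\pi)+2N(\mu-\pi)(1)\}.
\]
Both quantities are unchanged when $x$ and $y$ are exchanged.

\begin{proposition}\label{index}
Let $N\ge2$.
\begin{enumerate}
\item Assume that $t_0>0$, and that $A_1$ or $b$ is bounded. Then $\dd_N\le\dd(\mu)<\infty$. The bound depends on $(a,b,\sigma)$ only through $L$ and, in the second case, $\|b\|_\infty$.
\item Assume that $t_0=0$ and $A=\R^2$. If $R\ge1$ satisfies $\PP(\sup_t|Y_t|>R)\le1/N$, then
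\[
\dd_N\le C(R^2+\log N)^3.
\]
\end{enumerate}
\end{proposition}

\subsection{The stability condition on unbounded domains}
Lemma \ref{gauss} also has the following elementary consequence.

\begin{proposition}\label{unstable}
If $b$ is bounded and $(\varphi_j)$ is the Hermite or the Laguerre basis, then there exists $c>0$ such that $\|\Psi_{\bf m}^{-1}\|_{\op}\ge ce^{cm_1}$ for every $\mathbf m$. Hence \eqref{stability} implies $m_1\lesssim\log N$.
\end{proposition}

For these bases and a bounded $b$, the dimension $m_1\asymp N^{1/(\alpha+1)}$ used in \cite[Proposition 3.8]{CM} therefore violates \eqref{stability} when $N$ is large.

\section{A projection estimator on smoothed models}\label{sec_stat}

\subsection{Definition of the estimator}
For $m\le N$, let $S_m$ (resp. $\Sigma_m$) be any vector space of dimension at most $m$, made of Borel functions of $x$ (resp. $y$) which are square integrable for $\mu$. The spaces need not be nested. We treat three problems together:
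\[
\begin{array}{c|c|c|c|c}
\ell&\text{target }g_\ell&\text{index set }\mathcal M_\ell&\text{model }\mathcal S_m&D_m\\ \hline
0&g&\{1,\dots,N\}^2&S_{m_1}+\Sigma_{m_2}&m_1+m_2\\
1&a&\{1,\dots,N\}&S_m&m\\
2&b&\{1,\dots,N\}&\Sigma_m&m
\end{array}
\]
Fix $\eps\in(0,1/8]$, assume that $N\ge1/\eps$, and set
\[
n:=\lceil\eps N\rceil,\quad p:=N-2n,\quad\lambda:=\frac1{\eps^2n},\quad v:=\frac{\mathfrak s^2}p,\quad\mu':=\frac1n\sum_{n<i\le2n}\mu^i,\quad\mu'':=\frac1p\sum_{i>2n}\mu^i.
\]
Then $p\ge n$, $\eps^{-2}\le N\lambda\le\eps^{-3}$ and $v\le(1+8\eps)\mathfrak s^2/N$.

\medskip\noindent
{\bf Range.} The first $n$ paths only fix a scale. Let $R^i$ be the smallest number $R\ge1$ such that $\mu^i$ is carried by $[-R,R]^2$, and set
\[
\widehat R:=\max_{i\le n}R^i,\qquad\phi:=\phi_{\widehat R}\quad\text{with}\quad\phi_R(x):=(-1)\vee(x/R)\wedge1.
\]
Let $\HH_0$ be the space of the functions $h(x,y)=c+u_1(\phi(x))+u_2(\phi(y))$, where $u_1,u_2$ belong to the Sobolev space $H^1([-1,1])$ and vanish at $0$. Set
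\[
J(h):=c^2+\int_{-1}^1(u_1'^2+u_2'^2),\qquad P_0h:=h,\qquad P_1h:=u_1(\phi(x)),\qquad P_2h:=u_2(\phi(y)).
\]
On $\HH_\ell:=P_\ell\HH_0$ we use the Hilbert norms
\[
|h|_{\pi,\ell}^2:=\|h\|_{\pi,\ell}^2+\lambda J(h).
\]

\noindent
{\bf Presmoothing.} The last $p$ paths give the undersmoothed estimator
\[
\widetilde g:=\argmin_{h\in\HH_0}\Big\{|h|_{\mu'',0}^2-\frac2{pT_0}\sum_{i>2n}\int_{t_0}^T(h\mathbf 1_A)(Z_s^i)dX_s^i\Big\}.
\]

\noindent
{\bf Smoothed models.} For $s\in\mathcal S_m$, let
\[
\mathcal Ts:=\argmin_{h\in\HH_\ell}\{\|h-s\|_{\mu',\ell}^2+\lambda J(h)\}.
\]
The map $\mathcal T$ is linear. Let $\Pi_m$ be the orthogonal projection of $(\HH_\ell,|.|_{\mu',\ell})$ onto $\mathcal T\mathcal S_m$. Its rank is at most $D_m$.

\medskip\noindent
{\bf Selection.} Let $\mathbf k_z'$ represent the evaluation at $z$ in $(\HH_0,|.|_{\mu',0})$, and set
\[
\widehat V_m:=\frac1{(pT_0)^2}\sum_{i>2n}\int_{t_0}^T|\Pi_mP_\ell\mathbf k'_{Z_s^i}|_{\mu',\ell}^2\mathbf 1_A(Z_s^i)d\langle X^i\rangle_s.
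\]
Our estimator is $\widehat g_\ell:=\Pi_{\widehat m}P_\ell\widetilde g$, where
\[
\widehat m\in\argmin_{m\in\mathcal M_\ell}\{-|\Pi_mP_\ell\widetilde g|_{\mu',\ell}^2+{\rm pen}(m)\}\quad\text{and}\quad{\rm pen}(m):=2(1+\eps)(\widehat V_m+\eps vD_m).
\]
We also write $\widehat a=\widehat g_1$ and $\widehat b=\widehat g_2$. As in \cite{CM}, the procedure uses $\|\sigma\|_\infty$. It uses neither $L$ nor the law of $Y$.

\subsection{Comparison of the norms}
In the next two lemmas, $\phi$ is any deterministic, continuous and nondecreasing map from $\R$ into $[-1,1]$ whose range contains $(-1,1)$. The first lemma replaces the stability condition.

\begin{lemma}\label{norms}
Let $\widehat\mu$ be $\mu'$ or $\mu''$. There exists $\Gamma\ge1$, depending only on the paths that define $\widehat\mu$, such that
\[
\Gamma^{-1}|h|_{\mu,\ell}^2\le|h|_{\widehat\mu,\ell}^2\le\Gamma|h|_{\mu,\ell}^2\ ;\ \forall\ell\in\{0,1,2\},\ \forall h\in\HH_\ell,
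\]
and $\E(\Gamma^q|Z^i)\le1+\cc_q\eps$ for every $q\ge1$ and $i\le N$.
\end{lemma}

The second one shows that isolating a component costs at most $\dd_N$ additional dimensions.

\begin{lemma}\label{components}
If $e_1,\dots,e_D$ are orthonormal in $(\HH_0,|.|_{\mu,0})$, then $\sum_{j\le D}|P_\ell e_j|_{\mu,\ell}^2\le D+\dd_N$ for $\ell=1,2$.
\end{lemma}

\subsection{Risk bound for the adaptive estimator}
Set $\mathfrak r_N:=\E(\max_{i\le N}(R^i)^2)$ and
\begin{gather*}
\mathcal O_\ell:=\min_{m\in\mathcal M_\ell}\Big\{\inf_{s\in\mathcal S_m}\|s-g_\ell\|_{\mu,\ell}^2+\mathfrak s^2\frac{D_m}N\Big\},\\
\mathcal R_0:=\mathfrak r_N+\min\{\log N,(1+\dd_N)^2\},\qquad\mathcal R_1=\mathcal R_2:=(1+\dd_N)\mathfrak r_N+(1+\dd_N)^3.
\end{gather*}

\begin{theorem}\label{thm}
Under Assumption \ref{main}, for every $\eps\in(0,1/8]$, $N\ge1/\eps$ and $\ell\in\{0,1,2\}$,
\[
\E(\|\widehat g_\ell-g_\ell\|_{\mu,\ell}^2)\le(1+\cc\eps)\mathcal O_\ell+\frac{C\mathcal R_\ell}{\eps^4N}.
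\]
For $\ell=0$, the same bound holds for the empirical risk $\E(\|\widehat g_0-g\|_{\mu_N,0}^2)$.
\end{theorem}

If $A$ is bounded and $t_0>0$, then the three $\mathcal R_\ell$'s are bounded in $N$ for every $Y$, by Proposition \ref{index}.(1). If $\sup_t|Y_t|$ has moments of all orders, then so has $R^1$, and $\mathfrak r_N\le(N\E((R^1)^{2q}))^{1/q}$ for every $q\ge1$. In that case $\mathcal R_0=N^{o(1)}$ for every $A$, and $\mathcal R_1=\mathcal R_2=N^{o(1)}$ in each situation of Proposition \ref{index}. The choice $\eps\asymp1/\log N$ makes the leading constant tend to $1$.

\begin{remark}\label{arctan}
The remainder can be of order $1/N$ on unbounded domains too. Assume that $t_0>0$ and $\int_\R(1+x^2)(a'(x)^2+b'(x)^2)dx<\infty$, and take $\phi=\frac2\pi\arctan$ instead of $\phi_{\widehat R}$. Then $g\in\HH_0$ and $b$ is bounded. By \eqref{fixed} below with $g^\circ=g$, Theorem \ref{thm} holds with $\mathcal R_\ell$ replaced by a quantity not depending on $N$.
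\end{remark}

\subsection{Estimation rates}
In both examples, $\eps$ is fixed.

\begin{example}\label{compact}
(Compact domain) Let $A$ be compact and $t_0>0$, and let $S_m$ and $\Sigma_m$ consist of the polynomials of degree less than $m$. If $a$ coincides on $A_1$ with an element of $\mathcal H^\alpha$, $\alpha\ge1$, then Jackson's theorem approximates it in $S_m$ with a uniform error $O(m^{-\alpha})$. Hence
\[
\E(\|\widehat a-a\|_{\mu,1}^2)\lesssim N^{-\frac{2\alpha}{2\alpha+1}}
\]
for every Lipschitz function $b$ and every $Y$. Likewise, a regularity $\beta\ge1$ for $b$ gives $\E(\|\widehat b-b\|_{\mu,2}^2)\lesssim N^{-2\beta/(2\beta+1)}$ for every Lipschitz function $a$. The estimators depend on neither $\alpha$ nor $\beta$.
\end{example}

\begin{example}
(Hermite and Laguerre bases) Let $(\varphi_j)$ be one of these bases and $S_m={\rm span}(\varphi_1,\dots,\varphi_m)$. Assume that $\sup_t|Y_t|$ has moments of all orders and that Proposition \ref{index} applies. By Lemma \ref{gauss}, the first marginal of $\mu$ has a bounded density. So, if $a\in\mathbb L^2(A_1)$ and $\sum_jj^\alpha\langle a,\varphi_j\rangle^2<\infty$ for some $\alpha>0$, then the squared bias is $O(m^{-\alpha})$ and
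\[
\E(\|\widehat a-a\|_{\mu,1}^2)\lesssim N^{-\frac\alpha{\alpha+1}}.
\]
The same holds for $b$ if $\varrho$ has a bounded density.
\end{example}

\subsection{Lower bounds}\label{sec_lower}
In this section and in its proofs, $\sigma=1$ and $x_0=0$. The infima are over all estimators based on the whole paths, and the positive constants $c$ and $C$ do not depend on $N$, $m$ or $R$.

\begin{proposition}\label{lower1}
Assume that $A\supset[0,1]^2$ and that $\varrho$ dominates a positive multiple of the Lebesgue measure on $[0,1]$. Let $\alpha\ge1$ and $\ell\in\{1,2\}$, and suppose that the component other than $g_\ell$ is known to vanish. For every $m$, there is an $m$-dimensional space $F_m$ such that
\[
\inf_{\check g}\sup_{g_\ell\in F_m\cap\mathcal H^\alpha}\E(\|\check g-g_\ell\|_{\mu,\ell}^2)\ge c_m\frac{\mathfrak s^2m}{N+Cm^{2\alpha+1}},
\]
where $c_m=c$ if $t_0>0$, and $c_m=1-C/m$ if $t_0=0$ and $A=\R^2$.
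\end{proposition}

With $m\asymp N^{1/(2\alpha+1)}$, the rates of Example \ref{compact} are minimax. With $\alpha=1$, $m\asymp N^{1/4}$ and $\mathcal S_m=F_m$, no estimator can satisfy the componentwise inequalities of Theorem \ref{thm} with a leading constant smaller than $1$. The next result shows that, on $\R^2$, the remainder $\mathcal R_0/N$ cannot be improved in general.

\begin{proposition}\label{lower2}
Let $A=\R^2$ and $\Sigma_1={\rm span}(y\mapsto y)$. For every large $N$ and every $R\ge\sqrt{\log N}$, there is a process $Y$ such that, for both drifts $g(x,y)=\pm y$, one has $\mathcal O_0\le2\mathfrak s^2/N$ and $\mathcal R_0\le CR^2$, while
\[
\inf_{\check g}\max_{g=\pm y}\E(\|\check g-g\|_{\mu,0}^2)\ge c\frac{R^2}N.
\]
\end{proposition}

Finally, one could hope that the rates decouple for all $\alpha,\beta>0$, beyond Assumption \ref{main}. Uniformly in $Y$, this is false.

\begin{proposition}\label{lower3}
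Let $A\supset[0,1]^2$ and $\beta\in(0,1/4)$. For every large $N$, there is a $[0,1]$-valued continuous process $Y$ such that
\[
\inf_{\check a}\sup_{a,b}\E(\|\check a-a\|_{\mu,1}^2)\ge\frac c{(\log N)^2}N^{-\frac{8\beta}{4\beta+1}},
\]
where the supremum is over $b\in\mathcal H^\beta$ and the functions $a(x)=-\theta x$, $\theta\in[0,1]$.
\end{proposition}

This rate is slower than $N^{-2\alpha/(2\alpha+1)}$ as soon as $\beta<\alpha/(4\alpha+4)$.

\begin{remark}\label{limits}
Three points are left open. First, Proposition \ref{lower2} concerns the integrated risk. For the empirical risk on an unbounded domain, the bound of \cite{CM} can be smaller than ours when a model satisfying \eqref{stability} has a risk of smaller order than $\mathcal R_0/N$ (see however Remark \ref{arctan}). Second, we do not claim that $\mathcal R_1$ and $\mathcal R_2$ are optimal when $\dd_N$ is unbounded. Third, we do not determine the minimax rate for $a$ when $b$ is not Lipschitz, a case which also lies outside the assumptions of \cite{CM}.
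\end{remark}

\appendix
\section{Proofs of the results of Section \ref{sec_prob}}\label{app_prob}

\subsection{Proof of Lemma \ref{gauss}}
We use the following case of Menozzi et al. \cite[Theorem 1.2 and Remark 1.3]{MPZ}. Consider a scalar equation started at $0$, with coefficients measurable in time and $L$-Lipschitz in space. Assume that the drift vanishes at $x=0$, and that the absolute value of the diffusion coefficient lies in $[1/L,L]$. Then, for $t\in(0,T]$, the solution has a density lying between $C^{-1}t^{-1/2}e^{-Cx^2/t}$ and $Ct^{-1/2}e^{-x^2/(Ct)}$.

Given $Y=\mathbf y$, the process $X-\vartheta(\mathbf y)$ solves such an equation, with coefficients $a(x+\vartheta_t)-a(\vartheta_t)$ and $\sigma(x+\vartheta_t)$. \qed

\subsection{Proof of Proposition \ref{index}}
By Gronwall's lemma,
\begin{equation}\label{flow}
|\vartheta_t(\mathbf y)|+|\vartheta_t'(\mathbf y)|\le C(1+\sup_s|b(\mathbf y_s)|)\le C(1+\sup_s|\mathbf y_s|).
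\end{equation}

\noindent
{\bf Step 1: proof of (1).} On $A$, we have $\mu(dx,dy)=q(x,y)dx\varrho(dy)$ with $q(x,y)=\E(f_U(x|Y)|Y_U=y)$. Set $q_1(x)=\int_{A_2}q(x,y)\varrho(dy)$ and $q_2(y)=\int_{A_1}q(x,y)dx$. Suppose that $q_-(y)\le q(x,y)\le q_+(y)$ on $A$, with $I_\pm:=\int_{A_2}q_\pm d\varrho\in(0,\infty)$. Then $I_-\le q_1\le I_+$, and
\[
\|K\|_{\HS}^2\le\int_A\frac{q^2}{q_1q_2}dxd\varrho\le\frac1{I_-}\int_{A_2}q_+(y)\Big(\int_{A_1}\frac{q(x,y)}{q_2(y)}dx\Big)\varrho(dy)=\frac{I_+}{I_-}.
\]
Moreover, for all functions $\tau(x)$ and $\nu(y)$,
\[
\mu((\tau+\nu)^2)\ge I_-\min_c\int_{A_1}(\tau-c)^2dx\ge\frac{I_-}{I_+}\|\tau\|_{\mu,1}^2.
\]
Taking $\tau$ centered and $\nu=-K\tau$ gives $1-\|K\|_{\op}^2\ge I_-/I_+$. So $\dd(\mu)\le(I_+/I_-)^2$.

If $A_1$ is bounded, Lemma \ref{gauss} and \eqref{flow} allow $q_+=C$ and $q_-(y)=c\E(\exp(-C\sup_tY_t^2)|Y_U=y)$, where $c>0$ also depends on $A_1$. If $b$ is bounded, they give $ce^{-x^2/c}\le q(x,y)\le c^{-1}e^{-cx^2}$, where $c>0$ also depends on $\|b\|_\infty$. The same argument then applies with $x$ and $y$ exchanged.

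\medskip\noindent
{\bf Step 2: the operator norm in (2).} Let $M=\lceil R^2\rceil+1$, $\delta=T/M$, $j_0=\lceil\log_2N\rceil$ and $t_*=2^{-j_0}\delta$. Cut $[t_*,T]$ into the blocks $[2^{-j}\delta,2^{1-j}\delta]$, $1\le j\le j_0$, and $[j\delta,(j+1)\delta]$, $1\le j<M$. Their number is $M_0\asymp R^2+\log N$.

Let $\mathcal G=\{\mathbf y:\sup_t|\mathbf y_t|\le R\}$, and let $\varpi$ be the restriction of $T^{-1}dt\otimes\PP_Y$ to $[t_*,T]\times\mathcal G$. For $\omega=(t,\mathbf y)$, write $f_\omega=f_t(.|\mathbf y)$, and set
\[
\pi(F):=\iint F(x,\mathbf y_t)f_\omega(x)dx\varpi(d\omega).
\]
Then $0\ne\pi\le\mu$ and $(\mu-\pi)(1)\le2/N$. So it suffices to prove that $\dd(\pi)\le CM_0^3$.

Fix $\tau\in\mathbb L^2(\pi_1)$, and let $E(\omega)$ and $V(\omega)$ be its mean and variance under $f_\omega$. Consider $\omega=(s,\mathbf y)$ and $\omega'=(t,\mathbf y')$ with $s\le t$ and $\mathbf y,\mathbf y'\in\mathcal G$, in one of two cases:
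\begin{itemize}
\item $\mathbf y=\mathbf y'$, and $s,t$ lie in adjacent blocks. Then $t-s\le\min(2\delta,3s)\le\sqrt{6\delta s}$.
\item $s$ and $t$ lie in $B_*:=[\delta,2\delta]$.
\end{itemize}
In both cases $t\le4s$ and, by \eqref{flow}, $|\vartheta_s(\mathbf y)-\vartheta_t(\mathbf y')|\le CR\sqrt{\delta s}\le C\sqrt s$. So $\int f_\omega\wedge f_{\omega'}\ge1/C$ by Lemma \ref{gauss}. Integrating $(E(\omega)-E(\omega'))^2\le2(\tau-E(\omega))^2+2(\tau-E(\omega'))^2$ against $f_\omega\wedge f_{\omega'}$ gives
\begin{equation}\label{overlap}
(E(\omega)-E(\omega'))^2\le C(V(\omega)+V(\omega')).
\end{equation}
Let $c_*$ be the $\varpi$-average of $E$ over $B_*\times\mathcal G$. Any block $B$ is joined to $B_*$ by at most $M_0$ consecutive blocks, none of which is shorter than $B$. Draw a path from $\PP_Y(.|\mathcal G)$ and a uniform time in each of these blocks. Then append an independent point of $B_*\times\mathcal G$, drawn in the same way. Along this chain, \eqref{overlap} and the Jensen and Cauchy-Schwarz inequalities give
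\[
\int_{B\times\mathcal G}(E-c_*)^2d\varpi\le CM_0\int Vd\varpi.
\]
Summing over $B$, we obtain, for every function $\nu(y)$,
\[
\pi((\tau-c_*)^2)=\int(V+(E-c_*)^2)d\varpi\le CM_0^2\int Vd\varpi\le CM_0^2\pi((\tau+\nu)^2).
\]
Hence $1-\|K\|_{\op}^2\ge1/(CM_0^2)$.

\medskip\noindent
{\bf Step 3: the Hilbert-Schmidt norm in (2).} Since $K\tau$ is the conditional expectation of $E(\omega)$ given $\mathbf y_t$, it suffices to bound the Hilbert-Schmidt norm of the map $\tau\mapsto E$. So
\[
\|K\|_{\HS}^2\le\int_\R\frac{\int f_\omega(x)^2\varpi(d\omega)}{\int f_\omega(x)\varpi(d\omega)}dx\le\int_\R\sup_\omega f_\omega(x)dx.
\]
For $t\in[s,2s]$ and $\mathbf y\in\mathcal G$, we have $f_\omega(x)\le Cs^{-1/2}\exp(-(|x-x_0|-CRs)_+^2/(Cs))$. The integral of this bound is at most $C(1+R\sqrt s)$. Summing over $s=2^jt_*\le T$ gives $\|K\|_{\HS}^2\le CM_0$. \qed

\subsection{Proof of Proposition \ref{unstable}}
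The upper left block of $\Psi_{\bf m}$ is the Gram matrix of $\varphi_1,\dots,\varphi_{m_1}$ for the density $f_X$ of $X_U$. So $\|\Psi_{\bf m}^{-1}\|_{\op}\ge\int\tau^2/\int\tau^2f_X$ for every $\tau\ne0$ in their span. By Lemma \ref{gauss} and \eqref{flow}, $f_X(x)\lesssim e^{-cx^2}\lesssim e^{-|x|}$ for some $c>0$. For the Hermite basis, $\tau(x)=x^{m_1-1}e^{-x^2/2}$ gives a ratio $\gtrsim(1+c)^{m_1-1/2}$. For the Laguerre basis, $\tau(x)=x^{m_1-1}e^{-x}\mathbf 1_{x\ge0}$ gives a ratio $\gtrsim(3/2)^{2m_1-1}$. \qed

\section{Proofs of the results of Section \ref{sec_stat}}\label{app_stat}
We use three classical inequalities, valid for $q\ge1$.
\begin{itemize}
\item If the $U_i$'s are independent centered elements of a separable Banach space and $|U_i|\le B$, then $\|\,|\sum U_i|\,\|_q\le\cc_q(\E|\sum U_i|+B)$ (Hoffmann-J{\o}rgensen; see \cite[Theorem 6.20]{LT}).
\item If the $U_i$'s are independent and nonnegative, then $\|\sum U_i\|_q\le\cc_q(\sum\E U_i+(\sum\E U_i^q)^{1/q})$ (Rosenthal).
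\item If $M$ is the terminal value of a continuous Hilbert-valued martingale started at $0$, with bracket operator $\mathbf B$, then $\E|M|^{2q}\le\cc_q\E((\Tr\mathbf B)^q)$ (Burkholder-Davis-Gundy).
\end{itemize}

\subsection{Proof of Lemma \ref{norms}}\label{proof_norms}
For $t\ge\lambda$, equip $\HH_0$ with the norm $|h|^2=\mu(h^2)+tJ(h)$. Let $\mathbf k_z$ represent the evaluation at $z$, and set
\[
k(z):=|\mathbf k_z|^2,\quad G_i:=\int\mathbf k_z\otimes\mathbf k_z\,\mu^i(dz),\quad\Psi:=\E G_1,\quad\overline G_i:=G_i-\Psi,\quad\kappa_i:=\Tr G_i=\mu^i(k).
\]
Since $\|h\|_\infty^2\le3J(h)$, we have $k\le3/t$ and $\kappa_i\le3/t$.

\medskip\noindent
{\bf Step 1.} We claim that
\begin{equation}\label{weak}
\mu(k\mathbf 1_{k>s})\le\frac{50}{ts}\ ;\ \forall s>0.
\end{equation}
We may assume that $s\le3/t$, so that $d:=\lceil2/(ts)\rceil\le5/(ts)$. The functionals $h\mapsto c+u_1(i/d)+u_2(j/d)$, $|i|,|j|\le d$, have representers spanning a space $F$ of dimension at most $4d+1$. Rounding $\phi(x)$ and $\phi(y)$ to the nearest multiples of $1/d$ changes $h(x,y)$ by at most $(J(h)/d)^{1/2}$. So ${\rm dist}(\mathbf k_z,F)^2\le1/(td)\le s/2$. If $(e_j)$ is an orthonormal basis of $F$, it follows that $k\le2\sum_je_j^2$ on $\{k>s\}$. Since $\mu(e_j^2)\le1$, the left-hand side of \eqref{weak} is at most $2(4d+1)\le50/(ts)$.

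As a consequence, $\mu(k^3)=\int_0^{3/t}2s\mu(k\mathbf 1_{k>s})ds\le300/t^2$, and $\mu(k^4)\le900/t^3$.

\medskip\noindent
{\bf Step 2.} Let $n_0\in\{n,p\}$ be the number of paths in $\widehat\mu$, and let $\Delta$ be the average of the corresponding $\overline G_i$'s. Then $\langle\Delta h,h\rangle=(\widehat\mu-\mu)(h^2)$. Expand the fourth power, and use $\Tr(BB'BB')\le\Tr(B^2B'^2)$ for symmetric operators. This gives
\[
\E\Tr\Delta^4\le n_0^{-3}\E\Tr\overline G_1^4+3n_0^{-2}\Tr((\E\overline G_1^2)^2).
\]
First, $\E\Tr\overline G_1^4\le16\E\kappa_1^4\le16\mu(k^4)$. Next, $|G_1h|^2\le\mu^1(kh^2)$, so that $\E\overline G_1^2\le\E G_1^2\le Q:=\int k(z)\mathbf k_z\otimes\mathbf k_z\,\mu(dz)$. By symmetry, and since $\mu(\mathbf k_z^2)\le k(z)$,
\[
\Tr Q^2=\iint k(z)k(z')\langle\mathbf k_z,\mathbf k_{z'}\rangle^2\mu(dz)\mu(dz')\le\int k(z)^2\mu(\mathbf k_z^2)\mu(dz)\le\mu(k^3).
\]
As $n_0t\ge1$, we obtain $\E\Tr\Delta^4\le\cc(n_0t)^{-2}$. Set $\delta(t):=\|\Delta\|_{\op}$. By the Hoffmann-J{\o}rgensen inequality, $\E(\delta(t)^q)\le\cc_q(n_0t)^{-q/2}$. Replacing one path by an independent copy changes $\delta(t)$ by at most $3/(n_0t)$. Therefore
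\begin{equation}\label{delta}
\E(\delta(t)^q|Z^i)\le\cc_q(n_0t)^{-q/2}\le\cc_q\eps^q(\lambda/t)^{q/2}.
\end{equation}

\noindent
{\bf Step 3.} Let $\Gamma_-:=1\vee\sup_{h\ne0}|h|_{\mu,0}^2/|h|_{\widehat\mu,0}^2$. If $s\ge1$ and $\delta(s\lambda)\le1/2$, then
\[
s|h|_{\widehat\mu,0}^2\ge\widehat\mu(h^2)+s\lambda J(h)\ge\tfrac12|h|_{\mu,0}^2.
\]
By \eqref{delta}, $\PP(\Gamma_->2s|Z^i)\le\cc_qs^{-q/2}$ for every $q$, and so $\E(\Gamma_-^q|Z^i)\le\cc_q$. By the Cauchy-Schwarz inequality, $\Gamma:=1+2\delta(\lambda)\Gamma_-$ has the required moments. Moreover,
\begin{equation}\label{twosided}
|(\widehat\mu-\mu)(h^2)|\le\tfrac12(\Gamma-1)\min\{|h|_{\mu,0}^2,|h|_{\widehat\mu,0}^2\},
\end{equation}
which settles the case $\ell=0$. Now let $\ell\in\{1,2\}$, $\tau\in\HH_\ell$ and $\{\pi,\pi'\}=\{\mu,\widehat\mu\}$. Choose $c$ with $\pi((\tau-c)^2)=\|\tau\|_{\pi,\ell}^2$ and $c^2\le\|\tau\|_\infty^2\le J(\tau)$. Then $|\tau-c|_{\pi,0}^2\le2|\tau|_{\pi,\ell}^2$, and \eqref{twosided} with $h=\tau-c$ gives $|\tau|_{\pi',\ell}^2\le\Gamma|\tau|_{\pi,\ell}^2$. \qed

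\subsection{Proof of Lemma \ref{components}}
By symmetry, take $\ell=1$. Fix $0\ne\pi\le\mu$ with $\dd(\pi)<\infty$. For $h\in\HH_0$, let $\overline\tau$ be $P_1h$ minus its $\pi$-average. Since $h-\overline\tau$ is a function of $y$,
\[
\pi(h^2)\ge\pi(\overline\tau^2)-\pi((K\overline\tau)^2)\ge(1-\|K\|_{\op}^2)\pi(\overline\tau^2).
\]
So the map $h\mapsto K\overline\tau$ has a squared Hilbert-Schmidt norm at most $\dd(\pi)$, and
\[
|P_1h|_{\mu,1}^2\le\mu(\overline\tau^2)+\lambda J(h)\le|h|_{\mu,0}^2+\pi((K\overline\tau)^2)+(\mu-\pi)(\overline\tau^2).
\]
For each $x$, we have $\overline\tau(x)^2\le2J(h)$, so the functional $h\mapsto\overline\tau(x)$ has a squared norm at most $2/\lambda\le2N$. It remains to sum over $h=e_1,\dots,e_D$ and to take the infimum over $\pi$. \qed

\subsection{Proof of Theorem \ref{thm}}
Until Step 5, $\phi$ is deterministic. We keep the notations of Section \ref{proof_norms} with $t=\lambda$, so that $|.|=|.|_{\mu,0}$. Let $(\Delta',\Gamma')$ and $(\Delta'',\Gamma'')$ be associated with $\mu'$ and $\mu''$, and from now on set $\Gamma:=\Gamma'\Gamma''$. By Lemma \ref{norms} and independence, for every deterministic $F\ge0$,
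\begin{equation}\label{moments}
\E(\Gamma^q)\le1+\cc_q\eps\qquad\text{and}\qquad\E(\Gamma^q\mu'(F))\vee\E(\Gamma^q\mu''(F))\le(1+\cc_q\eps)\mu(F).
\end{equation}
Set
\[
M_i:=\frac1{T_0}\int_{t_0}^T\mathbf k_{Z_s^i}\mathbf 1_A(Z_s^i)\sigma(X_s^i)dW_s^i,\qquad\xi:=\frac1p\sum_{i>2n}M_i,\qquad\mathcal K:=1+\lambda\mu(k^2).
\]
Martingales refer to the filtration of the $W^i$'s, $i>2n$, enlarged at time $0$ with all the $Y^i$'s and the first $2n$ paths. The bracket operator of $M_i$ is at most $\mathfrak s^2G_i$, so that of $\xi$ is at most $v\Gamma''I$. We need two lemmas, which are proved in Sections \ref{proof_K} and \ref{proof_second}.

\begin{lemma}\label{K}
$\mathcal K\le\cc\min\{\log N,(1+\dd_N)^2\}$.
\end{lemma}

\begin{lemma}\label{second}
$\E(|\Delta'\xi|^4+|\Delta''\xi|^4)\le\cc(v\mathcal K)^2$.
\end{lemma}

\subsubsection{Steps of the proof}
Fix deterministic functions $a^\circ\in\R+\HH_1$ and $b^\circ\in\R+\HH_2$, and set
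\[
g^\circ:=a^\circ+b^\circ,\qquad u:=P_\ell g^\circ,\qquad\mathfrak a:=\mu((a-a^\circ)^2+(b-b^\circ)^2)+\lambda J(g^\circ).
\]
Let $\dd:=0$ if $\ell=0$, and $\dd:=\dd_N$ otherwise. We may assume that $\dd<\infty$. Write $|.|_*$ for $|.|_{\mu',\ell}$. As an operator from $(\HH_0,|.|)$ to $(\HH_\ell,|.|_*)$, $P_\ell$ satisfies
\begin{equation}\label{P}
\|P_\ell\|_{\op}^2\le\Gamma'(1+\dd)\qquad\text{and}\qquad\|\Pi_mP_\ell\|_{\HS}^2\le\Gamma'(D_m+\dd).
\end{equation}
This follows from Lemmas \ref{norms} and \ref{components}. For the second bound, use an orthonormal basis of $(\ker\Pi_mP_\ell)^\perp$.

\medskip\noindent
{\bf Step 1: linearization.} Let $r_0\in\HH_0$ represent $h\mapsto\mu''((g-g^\circ)h)-\lambda J(g^\circ,h)$ for the norm $|.|_{\mu'',0}$, where $J(.,.)$ is the bilinear form of $J$. Then
\[
|r_0|^2\le\Gamma''(\mu''((g-g^\circ)^2)+\lambda J(g^\circ)).
\]
The first-order condition for $\widetilde g$ reads $\widetilde g=g^\circ+r_0+(I+\Delta'')^{-1}\xi$. Thus $P_\ell\widetilde g=u+\eta+r$, where
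\[
\eta:=P_\ell(I+\Delta')^{-1}\xi\quad\text{and}\quad r:=P_\ell\big(r_0-(I+\Delta'')^{-1}\Delta''\xi+(I+\Delta')^{-1}\Delta'\xi\big).
\]
The two inverses have norms at most $\Gamma''$ and $\Gamma'$. By \eqref{moments}, \eqref{P} and Lemma \ref{second},
\begin{equation}\label{r}
\E(\Gamma^2|r|_*^2)\le\cc(1+\dd)(\mathfrak a+v\mathcal K).
\end{equation}
The variable $\eta$ is the terminal value of a martingale in $(\HH_\ell,|.|_*)$. Let $\mathbf B$ be its bracket operator. Since $\mathbf k_z'=(I+\Delta')^{-1}\mathbf k_z$, we have $\widehat V_m=\Tr(\Pi_m\mathbf B)$. With $\overline v:=(1+\dd)v$ and $\Theta:=\Gamma^3$, It\^o's isometry and \eqref{P} give
\begin{equation}\label{V}
\E|\Pi_m\eta|_*^2=\E\widehat V_m,\qquad\widehat V_m\le v\Theta(D_m+\dd),\qquad\|\mathbf B\|_{\op}\le\overline v\Theta.
\end{equation}

\noindent
{\bf Step 2: deviations.} Let $\Pi$ be an orthogonal projection of rank at most $D$, depending only on the first $2n$ paths. Set $\mathbf B_\Pi=\Pi\mathbf B\Pi$ and $\gamma=1/(\overline v\sqrt D)$. Given these paths, $\exp(\langle h,\eta\rangle_*-\frac12\langle h,\mathbf Bh\rangle_*)$ has mean at most $1$ for every $h$. Integrate $h$ against the Gaussian law $\mathcal N(0,\gamma\Pi)$. We get $\E e^\zeta\le1$, where
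\[
2\zeta:=\gamma\langle\Pi\eta,(I+\gamma\mathbf B_\Pi)^{-1}\Pi\eta\rangle_*-\log\det(I+\gamma\mathbf B_\Pi)\ge\frac{\gamma|\Pi\eta|_*^2}{1+\Theta/\sqrt D}-\gamma\Tr\mathbf B_\Pi.
\]
Since $\Tr\mathbf B_\Pi\le\overline v\Theta D$, this gives
\[
|\Pi\eta|_*^2\le\Tr\mathbf B_\Pi+\overline v\sqrt D(\Theta^2+4\Theta\zeta_+).
\]
For each $m$, apply this to $\Pi_m$ with $D=D_m$, and to the projection onto the span of $\beta_m:=\Pi_mu-u$ with $D=1$. Call $\zeta_m$ and $\zeta_m'$ the resulting variables. Since $\sum_mD_m^{-3}\le2$, the variable $\zeta^*:=\max_m(\zeta_m\vee\zeta_m'-3\log D_m)_+$ satisfies $\E e^{\zeta^*}\le5$. So $\Xi:=\Theta^2(1+\zeta^*)$ satisfies $\E\Xi^q\le\cc_q$ and, for every $m$,
\[
|\Pi_m\eta|_*^2\le\widehat V_m+\cc\overline v\Xi D_m^{2/3}\qquad\text{and}\qquad\langle\beta_m,\eta\rangle_*^2\le\cc\overline v\Xi D_m^{1/2}|\beta_m|_*^2.
\]
By Young's inequality, with $\Upsilon_0:=\cc v(1+\dd)^3\Xi^3/\eps^2$,
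\begin{equation}\label{dev}
|\Pi_m\eta|_*^2\le\widehat V_m+\tfrac\eps2vD_m+\Upsilon_0\qquad\text{and}\qquad\langle\beta_m,\eta\rangle_*^2\le(\tfrac{\eps^2}2vD_m+\Upsilon_0)|\beta_m|_*^2.
\end{equation}

\noindent
{\bf Step 3: selection.} Set $\chi_m:=|\Pi_m(\eta+r)|_*^2$ and $\Upsilon:=(\Upsilon_0+|r|_*^2)/\eps$. By \eqref{dev},
\begin{gather*}
(1-\eps)|\Pi_m\eta|_*^2-\Upsilon\le\chi_m\le(1+\eps)(\widehat V_m+\tfrac\eps2vD_m)+2\Upsilon,\\
2|\langle\beta_m,\eta+r\rangle_*|\le\eps|\beta_m|_*^2+\eps vD_m+2\Upsilon.
\end{gather*}
Up to a term not depending on $m$, the selection criterion equals
\[
{\rm crit}(m):=|\beta_m|_*^2-\chi_m-2\langle\beta_m,\eta+r\rangle_*+{\rm pen}(m).
\]
Since $|\Pi_mP_\ell\widetilde g-u|_*^2=|\beta_m|_*^2+\chi_m$, the bounds above give ${\rm crit}(\widehat m)\ge(1-\eps)|\widehat g_\ell-u|_*^2-6\Upsilon$. They also bound ${\rm crit}(m)$ from above. Hence, for every $m$,
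\begin{equation}\label{pathwise}
(1-\eps)|\widehat g_\ell-u|_*^2\le(1+\eps)|\beta_m|_*^2+2(1+\eps)\widehat V_m-(1-\eps)|\Pi_m\eta|_*^2+4\eps vD_m+9\Upsilon.
\end{equation}

\noindent
{\bf Step 4: expectation.} We multiply \eqref{pathwise} by $\Gamma^2\ge1$ and integrate. For $s\in\mathcal S_m$, expanding the quadratic criterion that defines $\mathcal Ts$ around its minimum gives
\[
|\beta_m|_*^2\le|u-\mathcal Ts|_*^2\le\|u-s\|_{\mu',\ell}^2+\lambda J(u).
\]
For $\ell=1,2$, bound this seminorm using the constant which is optimal for $\mu$. Since $\|u-g_\ell\|_{\mu,\ell}^2\le2\mathfrak a$, \eqref{moments} gives
\[
\E(\Gamma^2|\beta_m|_*^2)\le(1+\cc\eps)\|s-g_\ell\|_{\mu,\ell}^2+\cc\mathfrak a/\eps.
\]
By \eqref{V} and \eqref{moments}, the next two terms of \eqref{pathwise} contribute at most
\[
\E\big[(2(1+\eps)\Gamma^2-1+\eps)\widehat V_m\big]\le v(D_m+\dd)\E\big[2(1+\eps)\Gamma^5-(1-\eps)\Gamma^3\big]\le(1+\cc\eps)v(D_m+\dd).
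\]
The term $\Upsilon$ is controlled by \eqref{r} and the moments of $\Xi$. Therefore,
\[
\E(\Gamma|\widehat g_\ell-u|_{\mu,\ell}^2)\le\mathcal B:=(1+\cc\eps)\mathcal O_\ell+\frac{C(1+\dd)}\eps\Big(\mathfrak a+\frac{\mathcal K}N\Big)+\frac{C(1+\dd)^3}{\eps^3N}.
\]
For $\pi\in\{\mu,\mu',\mu''\}$, we have $\|\widehat g_\ell-g_\ell\|_{\pi,\ell}^2\le(1+\eps)\Gamma|\widehat g_\ell-u|_{\mu,\ell}^2+(1+1/\eps)\|u-g_\ell\|_{\pi,\ell}^2$. After increasing the constants in $\mathcal B$,
\begin{equation}\label{fixed}
\E(|\widehat g_\ell-u|_{\mu,\ell}^2)\le\mathcal B\qquad\text{and}\qquad\E(\|\widehat g_\ell-g_\ell\|_{\pi,\ell}^2)\le\mathcal B\ ;\ \pi\in\{\mu,\mu',\mu''\}.
\end{equation}

\noindent
{\bf Step 5: the random range.} For $\phi=\phi_R$, take $a^\circ=a(R\phi_R)$ and $b^\circ=b(R\phi_R)$. Then
\[
\mathfrak a\le2L^2\E((R^N-R)_+^2)+8L^2\lambda R^2.
\]
Among $j$ of the $R^i$'s, at most one exceeds all the others. By exchangeability, the mean squared excess of a given one over the maximum of the $j-1$ others is at most $\mathfrak r_N/j$. So $\E\mathfrak a\le C\mathfrak r_N/(\eps^3N)$ when $R$ is $\widehat R$, or $\widehat R_{-i}:=\max_{j\le n,j\ne i}R^j$ (with $\max\emptyset=1$).

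Apply \eqref{fixed} given the first $n$ paths, and use Lemma \ref{K}. For each of these radii, the mean of $\mathcal B$ is at most
\[
\overline{\mathcal B}:=(1+\cc\eps)\mathcal O_\ell+C\mathcal R_\ell/(\eps^4N).
\]
This proves the first assertion.

Now let $\ell=0$, and write $N\mu_N=\sum_{i\le n}\mu^i+n\mu'+p\mu''$. The last two terms are covered by \eqref{fixed}. Fix $i\le n$. On $\{\widehat R=\widehat R_{-i}\}$, $\widehat g_0$ coincides with the estimator built from $\widehat R_{-i}$, which is independent of $Z^i$. So this event contributes at most $\overline{\mathcal B}$ to $\E(\mu^i((\widehat g_0-g)^2))$. The events $\{\widehat R\ne\widehat R_{-i}\}$, $i\le n$, are disjoint. On each of them, $g=g^\circ$ holds $\mu^i$-a.e., so that $\mu^i((\widehat g_0-g)^2)\le3|\widehat g_0-g^\circ|^2/\lambda$. Altogether,
\[
\E(\|\widehat g_0-g\|_{\mu_N,0}^2)\le\Big(1+\frac3{N\lambda}\Big)\overline{\mathcal B}\le(1+3\eps^2)\overline{\mathcal B}.
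\]
This ends the proof. \qed

\subsubsection{Proof of Lemma \ref{K}}\label{proof_K}
By \eqref{weak}, $\mu(k>s)\le\min\{1,50/(\lambda s^2)\}$. Since $1/\lambda\le N$,
\[
\mu(k^2)=\int_0^{3/\lambda}2s\mu(k>s)ds\le\cc\lambda^{-1}\log N.
\]
For the other bound, let $\overline\tau$ denote $\tau$ minus its $\mu$-average. For $s\in[-1,1]$, let $w_s$ represent in $(\HH_1,|.|_{\mu,1})$ the functional $\tau=u_1\circ\phi\mapsto u_1(s)-\mu(\tau)/\mu(1)$. Then $|w_s|_{\mu,1}^2\le2/\lambda$ and $|w_s-w_{s'}|_{\mu,1}^2\le|s-s'|/\lambda$. Set
\[
k_1(x):=|w_{\phi(x)}|_{\mu,1}^2\qquad\text{and}\qquad I_x:=\{s\in[-1,1]:|s-\phi(x)|<\lambda k_1(x)/2\}.
\]
The length of $I_x$ is at least $\lambda k_1(x)/2$. If $s\in I_x$, then $|w_{\phi(x)}-w_s|_{\mu,1}^2<k_1(x)/2$. Thus $k_1(x)\le2\overline e_s(x)^2$, where $e_s$ is $w_s$ normalized. Since $\mu(\overline e_s^2)\le1$, Fubini's theorem gives
\[
\mu(k_1^2)\le\frac2\lambda\int_{-1}^1\int k_1(x)\mathbf 1_{s\in I_x}\,d\mu\,ds\le\frac8\lambda.
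\]
Define $k_2(y)$ in the same way. If $|h|\le1$, the square of the $\mu$-average of $h$ is at most $k_0:=\min\{1/\mu(1),3/\lambda\}$, and $\mu(k_0^2)\le3/\lambda$. Write $h$ as the sum of this average, $\overline{P_1h}$ and $\overline{P_2h}$. By Lemma \ref{components} with $D=1$, we get $k\le3k_0+3(1+\dd_N)(k_1+k_2)$, and the result follows. \qed

\subsubsection{Proof of Lemma \ref{second}}\label{proof_second}
For $\Delta\in\{\Delta',\Delta''\}$, we have $\E\|\Delta\|_{\HS}^2\le\mu(k^2)/n\le\mathcal K$. Each summand of $\Delta$ has a Hilbert-Schmidt norm at most $6/(n\lambda)\le1$. By the Hoffmann-J{\o}rgensen and Burkholder-Davis-Gundy inequalities, for every deterministic operator $B$,
\begin{equation}\label{two}
\E\|\Delta\|_{\HS}^4\le\cc\mathcal K^2\qquad\text{and}\qquad\E|B\xi|^4\le\cc v^2\|B\|_{\HS}^4.
\end{equation}
By independence, this bounds $\Delta'\xi$. Next, with indices larger than $2n$,
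\[
\Delta''\xi=\frac1{p^2}\sum_{i\ne j}\overline G_iM_j-\frac1p\Psi\xi+\frac1{p^2}\sum_iG_iM_i.
\]
The first term is four times the average, over all subsets $\mathcal I$ of indices, of $(p^{-1}\sum_{i\in\mathcal I}\overline G_i)(p^{-1}\sum_{j\notin\mathcal I}M_j)$. These two factors are independent, and they satisfy \eqref{two} by the conditional Jensen inequality. The second term is covered by \eqref{two}, because $\|\Psi\|_{\HS}/p\le3/(p\lambda)\le1$. For the third one, the Cauchy-Schwarz inequality gives
\[
\Big|\sum_iG_iM_i\Big|^2\le\Big\|\sum_iG_i\Big\|_{\op}\sum_i\langle M_i,G_iM_i\rangle\le p\Gamma''\sum_i\kappa_i|M_i|^2.
\]
By the Cauchy-Schwarz and Burkholder-Davis-Gundy inequalities, for $q\ge1$,
\[
\E((\kappa_i|M_i|^2)^q)\le\cc_q\mathfrak s^{2q}\E(\kappa_i^{2q})\le\cc_q\mathfrak s^{2q}\mathcal K\lambda^{1-2q}.
\]
Since $p\lambda\mathcal K\ge1$, Rosenthal's inequality gives $\|\sum_i\kappa_i|M_i|^2\|_4\le\cc\mathfrak s^2p\mathcal K/\lambda$. So the squared norm of the third term is at most $\cc\mathfrak s^2\mathcal K/(p^2\lambda)\le\cc v\mathcal K$ in $\mathbb L^2(\Omega)$. \qed

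\subsection{Proof of Proposition \ref{lower1}}
If $t_0>0$, let $\pi_0$ be the Lebesgue measure on $[0,1]$. Otherwise, let $\pi_0$ be the restriction to $[0,1]$ of the $\ell$-th marginal of $\mu$ when $a=b=0$. In both cases, $\pi_0\ge c\,dx$.

Let $\psi$ be smooth and supported in $(0,1)$, with $\int\psi^2=1$, and set $\psi_{m,k}(x)=\sqrt{2m}\psi(2mx-k+1)$. For $j\le m$, choose $e_j\in{\rm span}(\psi_{m,2j-1},\psi_{m,2j})$ with $\int e_j^2=1$ and $\pi_0(e_j)=0$. Let $F_m$ be the span of the $e_j$'s. If $|\theta_j|\le cm^{-\alpha-1/2}$ for every $j$, then $g_\ell=\sum_j\theta_je_j$ belongs to $\mathcal H^\alpha$ and $\|g_\ell\|_\infty\le C/m$.

Let $\pi_\theta$ be the corresponding $\ell$-th marginal of $\mu$, restricted to $[0,1]$. If $t_0>0$, then $\pi_\theta\ge c\,dx$ by Lemma \ref{gauss}. If $t_0=0$ and $A=\R^2$, then
\[
(1-C/m)\pi_0\le\pi_\theta\le(1+C/m)\pi_0.
\]
Indeed, the two measures are equal for $\ell=2$. For $\ell=1$, the density of $\pi_\theta$ is the mean local time of $X$ divided by $T$. The Brownian local time is bounded in $\mathbb L^2(\Omega)$, and the Girsanov density is within $C/m$ of $1$ in $\mathbb L^2(\Omega)$, which gives the claim.

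For an estimator $\check g$ with finite risk, set $\check\theta_j=\pi_0(\check ge_j)/\pi_0(e_j^2)$. By Bessel's inequality,
\[
\|\check g-g_\ell\|_{\pi_0,\ell}^2\ge\sum_j\pi_0(e_j^2)(\check\theta_j-\theta_j)^2.
\]
Give the $\theta_j$'s independent squared-cosine priors on their range, each with Fisher information $Cm^{2\alpha+1}$. The van Trees inequality \cite{GL} bounds the Bayes risk of $\check\theta_j$ from below by $(NI_j+Cm^{2\alpha+1})^{-1}$, where $I_j$ is the prior mean of $\E\int_0^Te_j(Z_s)^2ds$. If $t_0>0$, we conclude by convexity, since $\sum_jI_j\le Cm$. In the other case, we conclude from $I_j\le(1+C/m)\pi_0(e_j^2)/\mathfrak s^2$ and $\pi_0(e_j^2)\ge c$. \qed

\subsection{Proof of Proposition \ref{lower2}}
Let $Y_t=\iota R\sin(Rt)$, where $\iota$ is a Bernoulli variable with parameter $1/N$. Then $X_t=W_t\pm\iota(1-\cos(Rt))$, so that $\mathcal R_0\le C(R^2+\log N)$. Also $g\in\mathcal S_{(1,1)}$, which bounds $\mathcal O_0$. For both signs, $\mu$ dominates the measure
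\[
\pi_0(F):=\frac cN\int_{t_0\vee(T/2)}^T\int_0^1F(x,R\sin(Rt))dxdt.
\]
With probability $(1-1/N)^N\ge1/4$, all the $\iota^i$'s vanish, and then the data do not depend on the sign. Finally, $\pi_0((\check g-y)^2)+\pi_0((\check g+y)^2)\ge2\pi_0(y^2)\ge cR^2/N$ when $R$ is large. \qed

\subsection{Proof of Proposition \ref{lower3}}
The exponent comes from counting the pairs of observations that share a cell, as in Robins et al. \cite{RTLV}. Set $k=\lceil N^{2/(4\beta+1)}\rceil$ and $\theta=c_0k^{-2\beta}/\log N$, with $c_0>0$ small. Let $Y_t=(\iota+t/(2T))/k$, where $\iota$ is uniform on $\{0,\dots,k-1\}$.

Under the first hypothesis, $a=b=0$. Under the second one, $a(x)=-\theta x$ and $b$ is drawn at random:
\[
b\Big(\frac{j+t/(2T)}k\Big)=\sqrt\theta\,\gamma_j+\theta B_t^j\ ;\ t\in[0,T],\ 0\le j<k.
\]
Here the standard Gaussian variables $\gamma_j$ and the Brownian motions $B^j$ are independent. We extend $b$ affinely between these intervals, and by constants outside. Its $\beta$-H\"older norm is at most $Ck^\beta\sqrt\theta\max_j(|\gamma_j|+\|B^j\|_{C^\beta})$. By Fernique's theorem and a union bound, $b\in\mathcal H^\beta$ with probability at least $9/10$ if $c_0$ is small enough.

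Given the $\iota^i$'s, the family $(dX^i)_{i\le N}$ is a centered Gaussian process indexed by $\mathbb L^2([0,T])^N$ under both hypotheses. Under the first one, its covariance operator is $I$. Let $Vh(t)=\int_0^th$. The operators $V+V^*$ and $VV^*$ have kernels $1$ and $s\wedge t$. So, under the second hypothesis, $b(Y^i)$ has covariance
\[
\Lambda:=\theta(V+V^*)+\theta^2VV^*=(I+\theta V)(I+\theta V)^*-I.
\]
Since $(I+\theta V)dX^i=b(Y^i)dt+dW^i$, each $X^i$ is exactly a Brownian motion. The joint covariance is $I+H$, where the block $(i,j)$ of $H$ is $(I+\theta V)^{-1}\Lambda(I+\theta V^*)^{-1}$ if $i\ne j$ and $\iota^i=\iota^j$, and $0$ otherwise. Thus
\[
\E\|H\|_{\HS}^2\le CN^2\theta^2/k\le C/(\log N)^2.
\]
When $\|H\|_{\HS}\le1/2$, the Kullback-Leibler divergence $\frac12\Tr(H-\log(I+H))$ is at most $\|H\|_{\HS}^2/2$. By Pinsker's inequality, the total variation distance between the two laws of the data is at most $2\E\|H\|_{\HS}$, which tends to $0$.

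Consider the test that chooses whichever of $0$ and $-\theta x$ is closer to $\check a$ in $\mathbb L^2([0,1])$ modulo constants. For large $N$, its two error probabilities add up to at least $1/2$, even after removing the event $\{b\notin\mathcal H^\beta\}$. When $|b|\le1$, Lemma \ref{gauss} shows that the first marginal of $\mu$ has a density at least $c$ on $[0,1]$. So each error costs at least $c\theta^2$. \qed

\end{document}
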